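# Global continuation of the tangent bifurcation of band edge plane waves into discrete breathers

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that periodic orbits created in the tangent bifurcation of a band edge plane wave continue into discrete breathers. For Klein-Gordon and Fermi-Pasta-Ulam lattices with symmetric hard potentials the proof holds in every dimension $d$, for every coupling strength and at all amplitudes. On a lattice of $N$ sites, $2N$ curves of orbits with broken permutational symmetry leave the plane wave and extend to infinite frequency. These orbits obey an explicit exponential localization bound which is independent of $N$. For weak coupling the curves pass through the breathers of MacKay and Aubry. For $d\le3$ the energy scales with the power $1-d/2$ of the distance from the band edge, and for $d\ge2$ it has a positive threshold. For weak harmonic coupling we obtain the connection and the localization for soft and asymmetric on-site potentials as well.

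PACS number(s): 05.45.-a; 63.20.Pw; 63.20.Ry

## I. Introduction

A nonlinear Hamiltonian lattice can support time-periodic vibrations which are exponentially localized in space. They are called discrete breathers (see [1] for a review). MacKay and Aubry constructed them by continuation from the limit of uncoupled oscillators [2].

Flach [3] approached them from the opposite side. Following numerical work of Sandusky and Page [4], he computed the energy at which a band edge plane wave undergoes a tangent bifurcation, that is, a collision of Floquet multipliers at $+1$. He argued that the new orbits break the permutational symmetry and tend to localize. Two questions remained open. The first is whether these orbits really continue into exponentially localized ones. The second is whether, for $d=2,3$, they are related to the breathers of [2] at all, since the total bifurcation energy does not tend to zero there. Flach, Kladko and MacKay [5] predicted energy thresholds for breathers, and noted that no proof was known that the bifurcating orbits are breathers. Kastner [6] adopted the connection as a hypothesis.

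Several parts of the picture have since become rigorous. Centre manifold reduction describes small-amplitude solutions of chains [7]. Variational methods yield breathers in hard lattices, also in higher dimensions [8]. Site-centred and bond-centred breathers have been constructed in Fermi-Pasta-Ulam (FPU) chains [9], and at small amplitude in Klein-Gordon (KG) lattices with $d\le2$ and subcritical nonlinearity [10]. At weak coupling, KG breathers follow from solitons of the discrete nonlinear Schrödinger equation [11], for which thresholds are proved [12]. Global branches issuing from the equilibrium are known for finite rings [13]. To our knowledge, no earlier result follows the bifurcated orbits from the plane wave to strongly localized breathers, even for $d=1$.

In this paper we do so. We show that i) the bifurcated orbits extend to infinite frequency, ii) they are exponentially localized uniformly in the system size, iii) their energy obeys the law predicted in [5], and iv) they include the breathers of [2].

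The method combines two known ideas. One is to preserve the shape of a solution, as in global bifurcation theory [14] and in the unimodal cones used for Schrödinger chains [15]. The other comes from elliptic equations: a monotone solution satisfies a stability inequality, which can be tested with a cut-off of the solution itself (see [16]).

Section II explains the mechanism for two oscillators. Section III treats the lattice, and section IV discusses the results and their limits. Soft and asymmetric potentials are dealt with in Appendix A.

## II. The case of two coupled oscillators

We begin with

$$H=\tfrac12\dot X_1^2+\tfrac12\dot X_2^2+V(X_1)+V(X_2)+\Phi(X_1-X_2).$$

As in [3], the Taylor series of the potentials are $\sum_{\mu\ge2}v_\mu z^\mu/\mu$ and $\sum_{\mu\ge2}\phi_\mu z^\mu/\mu$. The anharmonic forces are

$$g(z)=V'(z)-v_2z,\qquad h(z)=\Phi'(z)-\phi_2z .$$

Except in section III G and Appendix A, the potentials are *hard* in the following sense. They are even and real analytic on $\mathbb R$, with $v_2\ge0$, $\phi_2>0$ and $v_4+\phi_4>0$. For some $\theta\in(1,3]$ and all $z\ge0$,

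$$g''\ge0,\qquad h''\ge0,\qquad zg'\ge\theta g,\qquad zh'\ge\theta h. \tag{2.1}$$

Even entire potentials with nonnegative coefficients satisfy (2.1) with $\theta=3$. This covers the quartic FPU lattice, the hard quartic KG lattice and their mixtures.

### A. Periodic orbits on a quarter period

Put $\tau=\omega t$, $X_1=u_1(\tau)$ and $X_2=-u_2(\tau)$. Then

$$-\omega^2u_{1,2}''=V'(u_{1,2})+\Phi'(u_1+u_2). \tag{2.2}$$

A solution with $u(0)=u'(\pi/2)=0$ extends by reflections to a $2\pi$-periodic orbit. From now on all integrals run over $[0,\pi/2]$, and $\|\cdot\|$ is the maximum norm. With these boundary conditions the inverse of $-d^2/d\tau^2$ is the compact operator

$$(Gf)(\tau)=\int\min(\tau,x)f(x)\,dx .$$

We use the average $\langle f\rangle=\int f\sin\tau\,d\tau$, for which $\langle1\rangle=1$ and $\langle Gf\rangle=\langle f\rangle$.

Let $P$ be the cone of continuous, concave, nondecreasing functions vanishing at $0$. The operator $G$ maps nonnegative functions into $P$, and for $f\in P$

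$$f(\tau)\ge\frac{2\tau}{\pi}\|f\|,\qquad \frac2\pi\|f\|\le\langle f\rangle\le\|f\|. \tag{2.3}$$

A *test function* is a $C^1$ function $\xi$ with $\xi(0)=0$. If $w=Gf$ with $f\ge0$, $f\not\equiv0$, integration by parts gives Picone's identity

$$\int\xi'^2-\int\frac fw\,\xi^2=\int\Big(\xi'-\frac{w'}w\xi\Big)^2\ge0. \tag{2.4}$$

In particular $f=\sin\tau$ gives $\int\xi^2\le\int\xi'^2$.

### B. Symmetry breaking

Suppose that $u_2\in P$ and $w=u_1-u_2\in P\setminus\{0\}$. By (2.2) and convexity, $-\omega^2w''\ge V''(u_2)w$. Hence (2.4) gives

$$\int V''(u_2)\xi^2\le\omega^2\int\xi'^2. \tag{2.5}$$

Compare this with a free oscillator with $g\not\equiv0$. Since $V'(z)/z$ increases strictly to infinity, so does the frequency as a function of the amplitude. For $\omega^2>v_2$ there is therefore exactly one $Y\in P\setminus\{0\}$ with $\omega^2Y=GV'(Y)$. It satisfies

$$\int V''(Y)Y^2>\int V'(Y)Y=\omega^2\int Y'^2. \tag{2.6}$$

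So (2.5) fails with $Y$ in place of $u_2$. The mere ordering $u_1>u_2$ prevents the second oscillator from being fully excited. On the lattice this effect will produce localization.

We also note that $Y$ is nondegenerate. Suppose that $\zeta\ne0$ solves $\omega^2\zeta=G[V''(Y)\zeta]$. The function $Y'$ solves the same differential equation and is positive on $[0,\pi/2)$. By Sturm's separation theorem $\zeta$ has one sign, and then (2.4) contradicts (2.6).

## III. The case of the lattice

Consider $N=L^d$ sites $l\in(\mathbb Z/L\mathbb Z)^d$ and

$$H=\sum_l\Big[\tfrac12\dot X_l^2+V(X_l)\Big]+\sum_{\{l,m\}}\Phi(X_l-X_m),$$

where $\{l,m\}$ runs over the nearest neighbour bonds. The permutational symmetry is the group of lattice translations. We take $L\ge6$ even, with

$$\beta=\theta\cos^2(\pi/L)-1>0,$$

which is automatic for $\theta=3$. We write $s=4\sin^2(\pi/L)\le1$.

The substitution $X_l(t)=(-1)^{l_1+\dots+l_d}u_l(\omega t)$ leads to

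$$\omega^2u=GF(u),\qquad F_l(u)=V'(u_l)+\sum_{m\sim l}\Phi'(u_l+u_m), \tag{3.1}$$

where $m\sim l$ denotes the $2d$ neighbours of $l$.

The upper band edge plane wave, called orbit II in [3], is the uniform solution $u_l=U$. It oscillates in the potential $W(z)=V(z)+d\,\Phi(2z)$, for which

$$W'(z)=\omega_\pi^2z+\gamma(z),\qquad \omega_\pi^2=v_2+4d\phi_2,\qquad \gamma(z)=\bar v_4z^3+O(z^5),$$

with $\bar v_4=v_4+16d\phi_4$. The frequency $\omega_\pi$ is the top of the linear spectrum. We also need the nondecreasing function

$$B(z)=V''(z)+(4d-s)\Phi''(2z)\ge\tfrac34W''(z),\qquad z\ge0 .$$

### A. Ordered orbits

Fix $\sigma=0$ (site-centred case) or $\sigma=1$ (bond-centred case, or cell-centred for $d>1$). The *core* is the set $\{-\sigma,0\}^d$, and $|l|$ is the distance from the core in the maximum norm. Put

$$K=L/2-\sigma,\qquad S=\{l:1\le l_1\le K\},\qquad \hat l=l-(1,0,\dots,0),\qquad w_l=u_{\hat l}-u_l .$$

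We call $u$ *symmetric* if it is invariant under each reflection $l_j\to-\sigma-l_j$ and under permutations of the coordinates. Let $\mathcal K$ be the closed convex cone of symmetric $u$ such that $u_l\in P$ for all $l$ and $w_l\in P$ for all $l\in S$.

In $\mathcal K$ the largest component is $u_0$, and the smallest is $u_*=u_{(K,\dots,K)}$. The amplitude is $A=\|u_0\|$. We measure the symmetry breaking by

$$D(u)=\sum_{l\in S}\psi_l\langle w_l\rangle,\qquad \psi_l=\sin\frac{\pi(2l_1-1+\sigma)}L .$$

Since $\psi>0$ on $S$, we have $\|u_0-u_*\|\le C_LD(u)$. In particular $D$ vanishes only for uniform $u$.

Both $w$ and $\psi$ are odd under $l_1\to1-\sigma-l_1$. If $l\in S$ has a neighbour $m\notin S$, then $w_m=-w_l$ for $\sigma=0$ and $w_m=0$ for $\sigma=1$. Thus $w_l+w_m\ge0$ whenever $l\in S$ and $m\sim l$.

Write $(Tw)_l=\sum_{m\sim l}(w_l+w_m)$. Since $F_{\hat l}(u)=F_l(u+w)$, convexity gives, for $l\in S$,

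$$V''(u_l)w_l+\sum_{m\sim l}\Phi''(u_l+u_m)(w_l+w_m)\;\le\;F_{\hat l}-F_l\;\le\;V''(u_0)w_l+\Phi''(2u_0)(Tw)_l. \tag{3.2}$$

This uses only symmetry and the pointwise inequalities $u\ge0$ and $w|_S\ge0$. It follows that $GF$ maps every such $u$ into $\mathcal K$.

The operator $T$ is symmetric and $T\psi=(4d-s)\psi$. By oddness, $\sum_S\psi_l(Tw)_l=(4d-s)\sum_S\psi_lw_l$. Multiplying (3.2) by $\psi_l$, summing and averaging, we find

$$\langle B(u_*)\rangle D(u)\le D(GF(u))\le B(A)D(u). \tag{3.3}$$

On the left we used Chebyshev's inequality $\langle f_1f_2\rangle\ge\langle f_1\rangle\langle f_2\rangle$ for nondecreasing functions.

Every nonzero solution of (3.1) in $\mathcal K$ obeys

$$\omega>\omega_\pi,\qquad k(2A/\pi)\le\omega^2\le W'(A)/A, \tag{3.4}$$

where $k(z)=[g(z)+h(z)]/z$. The first inequality follows by summing $\omega^2\langle u_l\rangle=\langle F_l\rangle$ over $l$. The others follow from $(g+h)(u_0)\le F_0\le W'(u_0)$, Jensen's inequality and (2.3). By (2.1), $k(z)\ge k(1)z^{\theta-1}$ for $z\ge1$. So $A$ is bounded exactly when $\omega$ is.

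Let $\Sigma$ be the set of solutions $(\omega,u)$ with $u\in\mathcal K$ and $D(u)>0$. We call them *ordered orbits*. Each set $\overline\Sigma\cap\{\omega\le\Omega\}$ is compact, because $G$ is compact.

On an ordered orbit no $w_l$ with $l\in S$ vanishes identically. Otherwise (3.1) and (3.2) would force $w$ to vanish at the neighbours in $S$, and then on all of $S$. For the same reason no $u_l$ vanishes identically.

### B. Tangent bifurcation of orbit II

Let ordered orbits converge to a uniform solution $(\omega,U)$. By (3.2) and compactness, the differences $w/\max_l\|w_l\|$ converge along a subsequence to a nonzero solution of the linearized equation. Its projection on $\psi$ is a function $\zeta\in P\setminus\{0\}$ with

$$-\omega^2\zeta''=B(U)\zeta,\qquad \zeta(0)=\zeta'(\pi/2)=0. \tag{3.5}$$

The case $U=0$ would give $\omega^2=\omega_\pi^2-s\phi_2$, which (3.4) excludes. So $U$ is orbit II. Equation (3.5) is Hill's equation for its modulation with wave number $2\pi/L$, and both Floquet multipliers equal $+1$.

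Let $\mathcal B$ be the set of plane waves for which (3.5) has a positive solution. By (2.1),

$$B(z)\ge\omega_\pi^2-s\phi_2+(1+\beta)\gamma(z)/z .$$

On $\mathcal B$, identity (2.4) with $w=\zeta$ and $\xi=U$ gives

$$\int B(U)U^2\le\omega^2\int U'^2=\omega_\pi^2\int U^2+\int\gamma(U)U .$$

Hence $\beta\int\gamma(U)U\le s\phi_2\int U^2$. Using $\int U^2\le\int U'^2$ we obtain

$$\omega^2\le\omega_\pi^2+s\phi_2/\beta\qquad\text{on }\mathcal B. \tag{3.6}$$

The points of $\mathcal B$ are the zeros of the lowest eigenvalue $\lambda_H$ of $-\omega^2d^2/d\tau^2-B(U)$. This eigenvalue is analytic in $(A,s)$ and even in $A$. From $U=A\sin\tau+O(A^3)$ and $\omega^2=\omega_\pi^2+\frac34\bar v_4A^2+O(A^4)$ we get

$$\lambda_H=s\phi_2-\tfrac32(\bar v_4-6s\phi_4)A^2+O(A^4).$$

Thus $\lambda_H\not\equiv0$, and $\mathcal B$ is finite by (3.6).

For large $L$, (3.6) confines $\mathcal B$ to small $A$, where the implicit function theorem gives exactly one zero. Its energy per site is

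$$\frac{E^c}N=\frac{4\pi^2}{L^2}\,\frac{\phi_2(v_2+4d\phi_2)}{3(v_4+16d\phi_4)}+O(L^{-4}). \tag{3.7}$$

For $d=1$ this is the value found in [3].

### C. Global continuation and symmetry breaking

We use three standard facts. A continuum is a compact connected set.

(a) Let $\mathcal Y$ be a nonempty closed bounded convex subset of a Banach space. Let $f:[\rho_0,\rho_1]\times\mathcal Y\to\mathcal Y$ be continuous with relatively compact range. Then the set $\{f(\rho,y)=y\}$ contains a continuum meeting both $\rho=\rho_0$ and $\rho=\rho_1$ [17].

(b) A sequence of continua in a compact metric space has a subsequence converging to a continuum in the Hausdorff distance. Every component of a proper closed subset of a continuum meets the boundary of that subset [18].

(c) Finitely many semianalytic subsets of an analytic manifold admit a common locally finite triangulation [19].

Fix $\Omega$ with $\Omega^2>\omega_\pi^2+s\phi_2/\beta$. By (3.4), $\omega\le\Omega$ implies $A\le A_\Omega$, where $A_\Omega$ depends only on $\Omega$, $k(1)$ and $\theta$. Choose $z_0>\max(1,2A_\Omega)$. For $z>z_0$ we temporarily replace $g$ by

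$$g(z_0)+g'(z_0)\frac{z^3-z_0^3}{3z_0^2},$$

and likewise $h$. The new forces are $C^1$ and convex, and they satisfy the last two inequalities of (2.1). Therefore (3.2)–(3.6) remain valid, and the solutions in $\mathcal K$ with $\omega\le\Omega$ are unchanged. For some $b>0$ we now have

$$W'(z)/z\le bz^2+C,\qquad B(z)\ge\tfrac94bz^2-C .$$

On $\mathcal K\cap\{D>0\}$ define

$$\mathcal M(u)=\frac{D(u)}{D(GF(u))}\,GF(u).$$

This map preserves $D$, and its fixed points are the ordered orbits. From (3.3), (2.3) and $F_0\le W'(u_0)$ we get

$$\frac{\langle\mathcal M(u)_0\rangle}{\langle u_0\rangle}\le\frac\pi2\,\frac{\langle W'(u_0)/u_0\rangle}{\langle B(u_*)\rangle}. \tag{3.8}$$

Choose $\rho_1$ so large that $D=\rho_1$ forces $A>A_\Omega$. For $D\le\rho_1$ the difference $u_0-u_*$ is bounded. As $\langle u_0\rangle\to\infty$, the right side of (3.8) therefore has upper limit at most $2\pi/9<1$. It is also bounded on bounded sets. Consequently, for some large $R$ and all $u$ with $0<D\le\rho_1$,

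$$\langle\mathcal M(u)_0\rangle\le\max(R,\langle u_0\rangle),$$

and all fixed points in this range have $\langle u_0\rangle\le R$.

For $0<\rho_0<\rho_1$ we apply (a) to

$$f(\rho,y)=\mathcal M(\rho y)/\rho,\qquad \mathcal Y=\{y\in\mathcal K:\ D(y)=1,\ \langle y_0\rangle\le R/\rho_0\}.$$

The range is relatively compact because $G$ is compact and $D(GF(u))\ge B(0)D(u)$. We obtain a continuum of ordered orbits joining $D=\rho_0$ to $D=\rho_1$. It lies in a compact set independent of $\rho_0$.

Let $\rho_0\to0$. By (b) there is a continuum in $\overline\Sigma$ joining $D=0$ to $D=\rho_1$. At the first end $\omega<\Omega$ by (3.6), and at the second $\omega>\Omega$. By (b) again, a subcontinuum inside $\{\omega\le\Omega\}$ joins $\mathcal B$ to $\omega=\Omega$. It consists of solutions for the original potentials, to which we now return. As $\Omega$ is arbitrary and $\mathcal B$ is finite, some component of $\overline\Sigma$ meets $\mathcal B$ and is unbounded.

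It remains to extract a curve. In the coordinates $(\omega,u'(0))$, the symmetric solutions of (3.1) form a real analytic set $Z$, defined by $u'(\pi/2)=0$. The uniform solutions form an analytic subset $Z_0$.

The set $\Sigma$ is closed in $Z\setminus Z_0$. It is also open there. Indeed, by (2.3) the inequalities $u\ge0$ and $w|_S\ge0$ persist for $C^1$-close solutions, and these lie in $\mathcal K$ by (3.2).

By (c), $\overline\Sigma$ is therefore a locally finite simplicial complex. The unbounded component contains an infinite simple edge path starting in $\mathcal B$, and this path leaves every compact set. We keep the part after its last visit to $\mathcal B$.

On an ordered orbit, $\max_t|X_l|$ takes its largest value exactly on the core. The $N$ translates are thus distinct orbits, and the two values of $\sigma$ give different orbits. We have proved:

**Result 1.** *For $\sigma=0$ and for $\sigma=1$ there is a continuous curve of periodic orbits which starts at a tangent bifurcation of orbit II, consists otherwise of ordered orbits, and along which $\omega\to\infty$. None of these ordered orbits is invariant under a nontrivial translation. Together with the translates this gives $2N$ curves. For large $L$ they all start at the energy (3.7).*

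### D. Exponential localization

Take any ordered orbit and test functions $\xi_l$, $l\in S$. Apply (2.4) to each $w_l$, insert (3.2) and sum over $S$. Bonds leaving $S$ give nonnegative terms, which we drop. On the other bonds we use

$$(w_l+w_m)\Big(\frac{\xi_l^2}{w_l}+\frac{\xi_m^2}{w_m}\Big)\ge(\xi_l+\xi_m)^2 .$$

This yields the lattice version of (2.5):

$$\int\Big[\sum_{l\in S}V''(u_l)\xi_l^2+\sum_{\{l,m\}\subset S}\Phi''(u_l+u_m)(\xi_l+\xi_m)^2\Big]\le\omega^2\sum_{l\in S}\int\xi_l'^2. \tag{3.9}$$

Choose $\xi_l=\chi_{l_1}u_l$, where the sequence $\chi_n$ vanishes outside $2\le n\le K-1$. Put $J_{lm}=\Phi'(u_l+u_m)/(u_l+u_m)$. Multiplying $-\omega^2u_l''=F_l$ by $\chi_{l_1}^2u_l$, summing and integrating, we get

$$\omega^2\sum_l\int\xi_l'^2=Q+\sum_{\{l,m\}}(\chi_{l_1}-\chi_{m_1})^2\int J_{lm}u_lu_m, \tag{3.10}$$

where

$$Q=\int\Big[\sum_l\frac{V'(u_l)}{u_l}\xi_l^2+\sum_{\{l,m\}}J_{lm}(\xi_l+\xi_m)^2\Big].$$

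By (2.1), $V'(z)/z\le\theta^{-1}V''(z)+(1-\theta^{-1})v_2$, and similarly for $\Phi$. We bound the second-derivative terms by (3.9). We bound the harmonic terms using $(\xi_l+\xi_m)^2\le2\xi_l^2+2\xi_m^2$ and $\int\xi^2\le\int\xi'^2$. The outcome is

$$Q\le(1-\kappa^2)\,\omega^2\sum_l\int\xi_l'^2,\qquad \kappa^2=\Big(1-\frac1\theta\Big)\Big(1-\frac{\omega_\pi^2}{\omega^2}\Big). \tag{3.11}$$

In the last term of (3.10) we use

$$\int J_{lm}u_lu_m\le\int F_mu_m=\omega^2\int u_m'^2,$$

with $m$ the end of the bond farther from the core. Define

$$M_n=\sum_{l:\,l_1=n}\int u_l'^2,\qquad M=\sum_l\int u_l'^2 .$$

Then (3.10) and (3.11) give an inequality in which the potentials no longer appear:

$$\kappa^2\sum_n\chi_n^2M_n\le\sum_n(\chi_n-\chi_{n-1})^2M_n. \tag{3.12}$$

Moreover $M_0\ge M_1\ge\dots\ge M_K$, since $u_l'\ge0$ and $w_l'\ge0$ on $S$.

Put $t_a=\sum_{a<n\le K}M_n$ and $\ell=\lceil3/\kappa\rceil\le4/\kappa$. For $1\le a\le K-3\ell$, let $\chi$ rise linearly from $0$ at $a$ to $1$ at $a+\ell$, equal $1$ up to $K-\ell$, and fall linearly to $0$ at $K$. With $p=t_{a+\ell}-t_{K-\ell}$, inequality (3.12) gives $9p\le t_a-p$.

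The sum $p$ has at least $\ell$ terms, so monotonicity gives $t_{K-\ell}\le p$. Hence

$$t_{a+\ell}\le2p\le t_a/5 .$$

For an integer $r\le K$ let $j=\lfloor(r-1)/\ell\rfloor-2\ge r/\ell-3$. If $j>0$ we can iterate $j$ times from $a=1$, which gives $t_r\le e^{-j}M$. If $j\le0$ this bound is trivial. Thus $t_r\le e^{3-\kappa r/4}M$.

The time-averaged kinetic energy of site $l$ is $E_l^{\rm kin}=(\omega^2/\pi)\int u_l'^2$. Adding the $2d$ directions and using $2e^3<41$, we arrive at

$$\boxed{\ \sum_{|l|>r}E^{\rm kin}_l\le41\,d\;e^{-\kappa r/4}\sum_lE^{\rm kin}_l,\qquad r=0,1,2,\dots\ } \tag{3.13}$$

We now let $L\to\infty$. Fix $[\omega_1,\omega_2]\subset(\omega_\pi,\infty)$. By (3.6), for large $L$ the curve of Result 1 has an arc whose frequencies fill exactly this interval.

On these arcs $A$, and hence $\int u_0'^2$, is bounded independently of $L$. By (3.13) half of $M$ lies in a cube of bounded size, so $M$ is bounded too. It follows that $\|u_l\|\le Ce^{-c|l|}$ and $\|u_l''\|\le C$ with uniform constants.

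Extend $u$ by zero outside the box $-L/2\le l_j<L/2$. The arcs then lie in one compact set for the supremum norm, and by (b) a subsequence converges to a continuum. Its elements solve (3.1) on $\mathbb Z^d$, and they are nonzero by (3.4). Each component converges in $C^1$, so (3.13) passes to the limit by dominated convergence.

**Result 2.** *Every ordered orbit obeys (3.13), with $\kappa$ given by (3.11). For every compact frequency interval above $\omega_\pi$, arcs of the bifurcated curves converge, along a sequence $L\to\infty$, to a connected set of discrete breathers of the infinite lattice. These breathers obey (3.13), and their frequencies fill the interval.*

### E. The energy of the bifurcated orbits

In this subsection the positive constants $c,C$ depend only on $V$, $\Phi$ and $d$. We write $x\asymp y$ for $cy\le x\le Cy$.

Consider an ordered orbit with total energy $E$ and

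$$\nu=\omega^2-\omega_\pi^2\le1 .$$

Then $A\le C$ and $\kappa^2\asymp\nu$. Since $zV'\ge2V$ and $z\Phi'\ge2\Phi$, the virial theorem shows that the mean kinetic energy lies between $E/2$ and $E$. Thus $E\asymp M$.

Put $a_l=\langle u_l\rangle\asymp\|u_l\|$ and $I_p=\sum_la_l^p$. By (3.1), $\omega^2a_l\ge\phi_2a_m$ for $m\sim l$, so neighbouring amplitudes are comparable. Therefore $\int u_l'^2=\omega^{-2}\int F_lu_l\asymp a_l^2$, and $E\asymp I_2$.

With the lattice Laplacian $\Delta=T-4d$, the average of (3.1) reads

$$(\nu-\phi_2\Delta)a_l=\Big\langle g(u_l)+\sum_{m\sim l}h(u_l+u_m)\Big\rangle\asymp a_l^3. \tag{3.14}$$

Summation gives $I_3\asymp\nu I_1$.

We now use (3.13) twice. The Cauchy–Schwarz inequality on shells of thickness $1/\kappa$ gives $I_1\le C\nu^{-d/4}I_2^{1/2}$. A cube of side $C/\kappa$ carries half of $I_2$, and on it we apply Hölder's inequality. Together,

$$I_3\le C\nu^{1-d/4}I_2^{1/2},\qquad I_2\le C\nu^{-d/6}I_3^{2/3}. \tag{3.15}$$

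Eliminating $I_3$ gives $I_2\le C\nu^{1-d/2}$.

For the lower bound, (3.3) gives $\omega^2\le B(A)\le\omega_\pi^2-s\phi_2+CA^2$. Hence

$$A^2\ge c(\nu+L^{-2}). \tag{3.16}$$

By (3.14), $\Delta a\ge-CA^3$. The matrix $e^{t\Delta}$ is stochastic, so

$$(e^{t\Delta}a)_0\ge a_0-CtA^3\ge A/\pi$$

at $t=cA^{-2}$ with $c$ small. At this time the entries of $e^{t\Delta}$ are at most

$$\Big[\frac1L\sum_{n=0}^{L-1}e^{-4t\sin^2(\pi n/L)}\Big]^d\le C(t^{-1/2}+L^{-1})^d\le CA^d .$$

Jensen's inequality now gives $A^3\le CA^dI_3$, that is, $I_3\ge cA^{3-d}$.

For $d\le3$, this bound together with (3.16) and (3.15) gives $I_2\ge c\nu^{1-d/2}$. For $d\ge2$ it gives $I_2\ge I_3/A\ge cA^{2-d}\ge c$. Finally, if $\nu>1$, then $A\ge c$ by (3.4), and $E\ge\Phi(A)\ge c$.

**Result 3.** *For $d=1,2,3$, all ordered orbits with $\omega^2-\omega_\pi^2\le1$ satisfy*

$$E\asymp(\omega^2-\omega_\pi^2)^{1-d/2}. \tag{3.17}$$

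*For every $d\ge2$, all ordered orbits have $E\ge E_*>0$. The constants are independent of $L$, so the same bounds hold for the breathers of Result 2.*

### F. The limit of uncoupled oscillators

Let hard potentials $(V_\epsilon,\Phi_\epsilon)$ with a common $\theta$ converge locally in $C^2$ to $(V_0,0)$ as $\epsilon\to0$, and fix $\omega^2>V_0''(0)$. We need two such families.

i) Weak coupling: $(V,\epsilon\Phi)$ with $v_4>0$.

ii) High frequency: $V$ and $\Phi$ are polynomials with $p=\deg V>\deg\Phi$. Put $\epsilon=\omega^{-2/(p-2)}$ and use $\epsilon u$ as the unknown. The frequency becomes $1$, the coefficients of degree $\mu$ are multiplied by $\epsilon^{p-\mu}$, and $V_0=v_pz^p/p$.

Let $Y$ be the free oscillation in $V_0$. At $\epsilon=0$, equation (3.1) has the solution $u^0$ which equals $Y$ on the core and $0$ elsewhere. The linearization at $u^0$ is diagonal in $l$. Its blocks are invertible, by section II B on the core and by $\omega^2>V_0''(0)$ elsewhere.

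For small $\epsilon$ the implicit function theorem gives a unique solution with $\max_l\|u_l-u_l^0\|\le r_0$. Both $r_0$ and the range of $\epsilon$ are independent of $L$. This solution is the MacKay–Aubry breather [2].

We claim that for small $\epsilon$ every ordered orbit of frequency $\omega$ lies in this ball. Otherwise there are $\epsilon_n\to0$, ordered orbits on lattices of any sizes, and sites $l_n$ at which the distance exceeds $r_0$. The amplitudes are bounded by (3.4). Along a subsequence, $u_{l_n}$ therefore converges to a solution in $P$ of the free equation, that is, to $0$ or to $Y$.

If the $l_n$ lie in the core, the upper bound in (3.4) excludes $0$. If they lie outside the core, we may take $l_n\in S$ by symmetry. Then (3.9), with $\xi$ supported on that one site, and (2.6) exclude $Y$. In both cases the distance tends to zero, which is a contradiction.

By (3.6), the curve of Result 1 attains the frequency in question once $\epsilon$ is small.

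**Result 4.** *Let $v_4>0$ and $\omega^2>v_2$. For all sufficiently weak couplings, uniformly in $L$, the only ordered orbit of frequency $\omega$ is the MacKay–Aubry breather with the core excited. It lies on the curve of Result 1. For polynomial potentials with $\deg V>\deg\Phi$, the same holds at any fixed coupling for all sufficiently large $\omega$.*

### G. Tangent bifurcation of orbit I and asymmetric potentials

Now let $\Phi=\epsilon z^2/2$. Let $V$ be any potential analytic near $0$ with $v_2>0$ and

$$\Gamma=\frac34v_4-\frac{5v_3^2}{6v_2}\ne0 .$$

No symmetry or convexity is assumed.

The inequality $\Gamma<0$ is the condition found in [3] for the bifurcation of the lower band edge wave $X_l=U(\omega t)$, called orbit I. In this case we write $\omega^2=v_2-\epsilon\lambda$. For $\Gamma>0$ we consider the upper wave $X_l=U(\omega t+\pi\sum_jl_j)$ and write $\omega^2=v_2+\epsilon(4d+\lambda)$. The following is proved in Appendix A.

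**Result 5.** *For every sufficiently large $\lambda_1$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, all even $L\ge6$ and $\sigma=0,1$, a curve of periodic orbits joins a tangent bifurcation of the band edge wave to the MacKay–Aubry breather at $\lambda=\lambda_1$. Apart from the first, each orbit on it has $N$ distinct translates and obeys (3.13) with $\kappa^2=\lambda/(2\lambda+8d)>0$.*

## IV. Discussion of the results

Results 1 and 2 prove, for hard lattices, the scenario proposed in [3]. The potentials enter (3.13) only through $\theta$ and $\omega_\pi$. At the bifurcation $\kappa$ is of order $1/L$, and the bound says nothing, as it must for a plane wave. It takes effect once $\omega^2-\omega_\pi^2$ is large compared with $L^{-2}$. It excludes wide plateaus and, for $d\ge2$, orbits which stay extended along the lattice axes.

Results 4 and 5 answer the second question of [3]. In every dimension the single-site breather is joined to the band edge plane wave by a curve of periodic orbits. The additional mechanism through resonant tori, considered there for $d=2,3$, is not needed to reach it.

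Result 3 explains why the bifurcation energy suggested otherwise. For $d=3$ and large $L$ the curve starts at an energy of order $L$. It descends to energies of order one and then rises to infinity. For $d=2$ the energy stays between two positive constants near the band edge, so the logarithmic corrections left open in [5] can make it neither vanish nor diverge.

The bare existence of breathers in hard lattices is not new [8], nor is the leading term of (3.7) as a perturbative result [3,6]. What is added is the global connection, the uniform localization along it, and a proof of the energy law for these orbits in KG and FPU lattices.

Several questions remain open. We have not shown that the curves are unique or smooth at intermediate frequencies, and we make no claim about dynamical stability. The threshold is proved for ordered orbits and their limits, not for all localized periodic solutions. Asymmetric interactions ($\phi_3\ne0$) are not covered. Soft and asymmetric on-site potentials are covered only at weak harmonic coupling and small amplitude. For soft potentials some restriction is to be expected, because higher harmonics enter the linear spectrum as the frequency falls.

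## V. Summary

In lattices with symmetric hard potentials, the tangent bifurcation of the upper band edge plane wave gives rise to $2N$ curves of symmetry-broken orbits which reach infinite frequency. The orbits decrease monotonically away from their centre, and this property forces exponential localization uniformly in the system size. They converge to breathers of the infinite lattice, obey (3.17) for $d\le3$, and have an energy threshold for $d\ge2$. At weak coupling they include the MacKay–Aubry breathers. For weak harmonic coupling, the connection and the localization hold for every analytic on-site potential with $v_2>0$ and $10v_3^2\ne9v_2v_4$.

## Appendix A: Continuation for general on-site potentials

Here we prove Result 5. We use a Lyapunov–Schmidt reduction of the kind employed in [10,11]. The errors must be small relative to the local amplitude and to its differences. The constants in the error terms may depend on $V$, $d$ and $\lambda_1>1$, but not on $L$.

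### 1. Reduction

For $\Gamma<0$ put $X_l=u_l(\omega t)$ and let $\mathcal J$ be the identity. For $\Gamma>0$ put $X_l=u_l(\omega t+\pi\sum_jl_j)$ and let $\mathcal J$ be the shift of $\tau$ by $\pi$. With $\eta=\sqrt\epsilon$ write

$$u_l=\eta a_l\cos\tau+\eta^2y_l .$$

Here $y_l$ is even, $2\pi$-periodic and has no first harmonic. In this appendix $\|\cdot\|$ is the $H^1$ norm.

Let $\Pi$ extract the coefficient of $\cos\tau$, and let $\Pi^\perp$ remove that harmonic. On the range of $\Pi^\perp$, the operator $\mathcal R=(\omega^2d^2/d\tau^2+v_2+2d\epsilon)^{-1}$ is bounded for small $\eta$. The equations of motion become

$$y_l=\mathcal R\Big[\eta^2\sum_{m\sim l}\mathcal Jy_m-\eta^{-2}\Pi^\perp g(u_l)\Big], \tag{A1}$$

$$\Lambda a_l=(Ta)_l+n_l,\qquad \Lambda=\lambda+4d,\qquad n_l=\operatorname{sgn}(\Gamma)\,\eta^{-3}\Pi g(u_l). \tag{A2}$$

For bounded $\lambda$ and $\max_l|a_l|$, and small $\eta$, equation (A1) is a contraction in the norm $\max_l\|y_l\|$. Its solution is bounded, analytic in $(a,\lambda)$, and inherits the symmetries of $a$. The equation has the form

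$$y_l=a_l^2y^*+\eta\,\mathcal G(a_l,y_l)+\eta^2\mathcal R\sum_{m\sim l}\mathcal Jy_m,\qquad y^*=\frac{v_3}{6v_2}(\cos2\tau-3), \tag{A3}$$

where $\mathcal G$ is analytic and at least quadratic in $(a_l,y_l)$, with bounds uniform in $\eta$. Similarly,

$$n_l=\operatorname{sgn}(\Gamma)\,\Pi\big[2v_3a_ly_l\cos\tau+v_4a_l^3\cos^3\tau+\eta v_3y_l^2\big]+\eta\,\mathcal N(a_l,y_l), \tag{A4}$$

with $\mathcal N$ at least cubic. At $\eta=0$ this gives $n_l=|\Gamma|a_l^3$.

### 2. Relative error estimates

We use the cone of section III A with the time variable omitted. Thus $a$ is symmetric, $a\ge0$, $w_l=a_{\hat l}-a_l\ge0$ on $S$, and $D=\sum_S\psi_lw_l$.

For $D>0$ let $q(a)$ be the largest of the ratios $a_m/a_l$ over neighbours and $w_m/w_l$ over neighbours in $S$. We set $q=\infty$ if a denominator vanishes. Since the lattice and $S$ are connected, $q$ is continuous with values in $[1,\infty]$.

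Put $\Lambda_1=\lambda_1+4d$ and $\alpha^2=2\Lambda_1/|\Gamma|$. Assume $q\le2\Lambda_1$, $a_0\le2\alpha$ and $0\le\lambda\le\lambda_1$. By (A3),

$$\|y_l-a_l^2y^*\|\le C\eta\Big(a_l^2+\|y_l\|+\sum_{m\sim l}\|y_m\|\Big).$$

Divide by $a_l^2$ and take the maximum over $l$. For small $\eta$ this bounds $\max_l\|y_l\|/a_l^2$, and then gives $y_l=a_l^2y^*+O(\eta a_l^2)$.

Next let $z_l=y_{\hat l}-y_l$. Subtracting two copies of (A3) gives, for $l\in S$,

$$\|z_l-(a_{\hat l}^2-a_l^2)y^*\|\le C\eta\Big(a_lw_l+\|z_l\|+\sum_{m\sim l}\|z_m\|\Big).$$

At a neighbour outside $S$ we have $z_m=-z_l$ or $z_m=0$. Dividing by $a_lw_l$ and taking the maximum over $S$, we find in the same way that the left side is $O(\eta a_lw_l)$.

Inserting both estimates in (A4) yields

$$n_l=|\Gamma|a_l^3\,[1+O(\eta)],\qquad n_{\hat l}-n_l=|\Gamma|(a_{\hat l}^3-a_l^3)\,[1+O(\eta)], \tag{A5}$$

the second relation for $l\in S$. We take $\eta$ so small that both relative errors are at most $1/10$.

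### 3. Continuation

Choose a continuous function $\Theta(a)\in[0,1]$ which equals $1$ if $q\le\Lambda_1$ and $a_0\le\alpha$, and vanishes if $q\ge2\Lambda_1$ or $a_0\ge2\alpha$. Then

$$\tilde n_l=\Theta n_l+(1-\Theta)|\Gamma|a_l^3$$

satisfies (A5) wherever $D>0$ in the cone. Hence $Ta+\tilde n$ lies in the cone. The number $\Lambda'=D(Ta+\tilde n)/D(a)$ obeys

$$2.7|\Gamma|a_*^2\le\Lambda'-4d+s\le3.3|\Gamma|a_0^2. \tag{A6}$$

Map $(a,\lambda)$ to the pair formed by $(Ta+\tilde n)/\Lambda'$ and the point of $[0,\lambda_1]$ nearest to $\Lambda'-4d$. This map preserves $D$. It multiplies $a_0$ by at most

$$\frac{4d+1.1|\Gamma|a_0^2}{4d-s+2.7|\Gamma|a_*^2},$$

which tends to $11/27$ as $a_0\to\infty$ with $D$ bounded. This replaces (3.8). Applying (a) on $\mathcal Y\times[0,\lambda_1]$ as in section III C, we obtain continua of fixed points joining $D=\rho_0$ to $D=\rho_1$. They are bounded independently of $\rho_0$.

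At a fixed point $\Lambda'a=Ta+\tilde n$. Summing over $l$ gives $\Lambda'>4d$. The individual equations and their differences give

$$q\le\Lambda',\qquad 0.9|\Gamma|a_0^2\le\Lambda'\le4d+1.1|\Gamma|a_0^2. \tag{A7}$$

If $\Lambda'\le\Lambda_1$, it follows that $\Theta=1$ and $\Lambda'=\Lambda$. Such a fixed point is a true solution of (A2), with all $a_l>0$ and $w|_S>0$. For large $\rho_1$, (A7) gives $\Lambda'>\Lambda_1$ at $D=\rho_1$.

At a limit of fixed points with $D\to0$ we have $a_*=a_0$. Then (A6) and (A7) give $a_0>0$ and $\Lambda'-4d\le11s/16<\lambda_1$. The limit is thus a nonzero plane wave approached by true solutions. Their normalized differences converge along a subsequence to a periodic solution of the linearized equation with nonzero projection on $\psi$. So the plane wave is at a tangent bifurcation.

By (b), a continuum in the closure of the set of these true solutions joins such a plane wave to $\lambda=\lambda_1$. This closure is compact and semianalytic, so by (c) it contains an arc with the same ends. We keep the part after its last point with $D=0$. On this part $a_l$ is maximal exactly on the core, which gives $N$ distinct translates.

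### 4. Localization

Put $p_l=n_l/a_l$. By (A2) and (A5),

$$\Lambda w_l\ge(Tw)_l+2p_lw_l,\qquad l\in S. \tag{A8}$$

Let $\xi_l=\chi_{l_1}a_l$, with $\chi$ as in section III D. Multiplying (A8) by $\xi_l^2/w_l$ and summing gives

$$\sum_{\{l,m\}}(\xi_l+\xi_m)^2+2\sum_lp_l\xi_l^2\le\Lambda\sum_l\xi_l^2 .$$

The first sum is also at most $4d\sum\xi_l^2$. Averaging the two bounds shows that $\sum(\xi_l+\xi_m)^2+\sum p_l\xi_l^2\le(\Lambda-\lambda/2)\sum\xi_l^2$.

Now multiply (A2) by $\chi_{l_1}^2a_l$ and sum, as in (3.10). This gives

$$\frac\lambda2\sum_l\xi_l^2\le\sum_{\{l,m\}}(\chi_{l_1}-\chi_{m_1})^2a_la_m .$$

Since $a_l\le\Lambda a_m$, we obtain (3.12) with $M_n=\sum_{l_1=n}a_l^2$ and $\kappa^2=\lambda/(2\Lambda)$. The iteration in section III D then applies unchanged. Up to a common factor, $E_l^{\rm kin}$ equals $a_l^2[1+O(\eta^2)]$. As $2e^3<41$, inequality (3.13) follows for small $\eta$.

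### 5. The end point

Let $\lambda=\lambda_1$. On the core, (A2) gives $\lambda_1\le p_0\le\Lambda_1$. Outside the core, (A8) gives $p_l\le\Lambda_1/2$, and then (A2) gives $a_l\le8da_0/\Lambda_1$.

Put $\delta^2=|\omega^2-v_2|$ and $b_l=\eta a_l/\delta$. Let $b^0$ equal $|\Gamma|^{-1/2}$ on the core and $0$ elsewhere. By the bounds just obtained and (A5), $b$ is as close to $b^0$ in the maximum norm as we wish, if first $\lambda_1$ is taken large and then $\eta$ small.

Now keep $\omega$ fixed and replace the coupling by $x\delta^2$, with $0\le x\le\epsilon/\delta^2\le1/\lambda_1$. The reduction of part 1, with $\delta$ as amplitude scale, gives

$$b_l-|\Gamma|b_l^3=O(x+\delta).$$

This holds in the $C^1$ sense on bounded sets, with constants depending only on $V$ and $d$.

The zero $b^0$ of the left side is nondegenerate. A fixed neighbourhood of $b^0$ therefore contains exactly one solution, and it depends continuously on $x$. At $x=\epsilon/\delta^2$ it is the end point of our arc. At $x=0$ only the core oscillates. The end point is thus the continuation at fixed frequency of this uncoupled orbit, which is the MacKay–Aubry breather. This completes the proof of Result 5.
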